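\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of well-posedness for measure solutions]{A short proof of well-posedness for measure solutions in population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{structured populations, measure solutions, bounded Lipschitz norm, characteristics}

\subjclass[2020]{35Q92, 35R06, 92D25}

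\begin{abstract}
We give a short proof of the well-posedness theorem of Ca\~nizo, Carrillo and Cuadrado for transport equations with a nonlinear source and a finite signed measure as initial datum. In coordinates that follow the characteristics the problem is an ordinary differential equation, and one inequality yields existence, uniqueness and continuous dependence with the original constant. The blow-up criterion is read off from the length of the existence interval. The proof is self-contained, and it gives uniqueness among distributional solutions without assuming any bound on their total variation.
\end{abstract}

\maketitle

\section{Introduction}

A population structured by age, size or an inherited trait may concentrate on a few values of the structuring variable, so it is natural to describe it by a measure. Many models of this kind take the form
\begin{equation}\label{eq:main}
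\partial_t u+\nabla\cdot(F(x)u)=N(t,u),\qquad u(0)=u_0,
\end{equation}
where $u(t)$ is a measure on $\R^d$, the field $F$ describes ageing or growth, and $N$ accounts for births, deaths and mutations. Ca\~nizo, Carrillo and Cuadrado \cite[Theorem~2.4]{CCC} showed that \eqref{eq:main} is well posed in the bounded Lipschitz norm if $F$ is bounded and Lipschitz, and $N$ is locally Lipschitz in that norm and locally bounded in total variation. Our purpose is to give a simpler proof, with the same hypotheses and the same stability constant.

Models with more specific sources were treated in \cite{GLM} and, by operator splitting, in \cite{CCGU}; the book \cite{DGMS} gives a systematic account. The simplest proof we know in the generality of \eqref{eq:main} is that of \cite{CCC}, which is also the model for \cite{AS,HLM}. It applies the contraction principle to Duhamel's formula. It needs two estimates to show that the Duhamel map produces continuous curves, a contraction estimate on an interval limited by three constants, an extension argument, and a further estimate for the dependence on the datum. It also uses without proof that distributional solutions satisfy Duhamel's formula. The detailed version in \cite[Section~2]{HLM} takes that formula, together with a bound on the total variation, as the definition of a solution. It relies on separate results about completeness and about Bochner integrals of measures.

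Here we remove the transport term before starting the construction. Pulled back along the flow of $F$, the unknown solves an ordinary differential equation $v'=G(t,v)$, and we measure it in a norm that moves with the flow. The Picard map is then a primitive, so its values are automatically continuous curves. The single inequality \eqref{eq:key} gives convergence of the iterates, uniqueness and the stability constant. No contraction is needed, so the time step depends only on the total variation bound, and the blow-up criterion is a restatement of this fact. Completeness and the bound for integrals both come from the duality formula \eqref{eq:ball}. The passage from distributional solutions to the differential equation costs one mollification.

The tools are classical, and our contribution is their arrangement. The change of unknown is the method of characteristics, or interaction picture. Iterating inside a total variation ball is the idea of \cite{CCC}, whose Duhamel map is our Picard map in the original coordinates; see \cite{BL} for a general two-norm principle. Completeness of these balls is obtained by duality in \cite{GLM}, and time-dependent norms are familiar from \cite{Kato}. In Lemma~\ref{lem:ode} we use the same test functions as \cite[Section~5]{BDR}, and the commutator of Friedrichs \cite{Fr} and DiPerna--Lions \cite{DL}. A related linear statement is \cite[Proposition~5.1]{AS}. No result of these papers is used below.

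Section~\ref{sec:theory} contains the theorem and its proof. Section~\ref{sec:model} applies the resulting bound on the existence time to a selection-mutation model.

\section{Well-posedness theory}\label{sec:theory}

\subsection{Measures and the bounded Lipschitz norm}

Let $\M$ be the space of finite signed Radon measures on $\R^d$, and write $\pair{\mu}{\psi}=\int\psi\,d\mu$.

\begin{dfn}
With $\|\psi\|_{1,\infty}:=\|\psi\|_\infty+\Lip(\psi)$, the \emph{bounded Lipschitz norm} of $\mu\in\M$ is
\[
\|\mu\|:=\sup\{\pair{\mu}{\psi} : \|\psi\|_{1,\infty}\le1\}.
\]
\end{dfn}

Continuity and boundedness in $\M$ refer to this norm unless we say otherwise. It is dominated by the total variation norm $\|\cdot\|_{\TV}$, and we denote the closed balls of the two norms by $B_{\BL}(R)\supseteq B_{\TV}(R)$. This section holds verbatim if the sum defining $\|\psi\|_{1,\infty}$ is replaced by a maximum.

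Let $E$ be the space of compactly supported Lipschitz functions with the norm $\|\cdot\|_{1,\infty}$, and let $Z$ be its dual, a Banach space. The cutoffs $(1-|x|/n)_+$ increase to $1$ and have Lipschitz constant $1/n$, so $\|\mu\|$ can be computed with $\psi\in E$. Thus $\M\subseteq Z$ isometrically. Since $E$ is uniformly dense in $C_0(\R^d)$, the Riesz representation theorem gives
\begin{equation}\label{eq:ball}
B_{\TV}(R)=\{\mu\in Z : \pair{\mu}{\psi}\le R\|\psi\|_\infty\text{ for all }\psi\in E\}.
\end{equation}
We integrate continuous curves as Riemann integrals in $Z$. By \eqref{eq:ball}, the ball $B_{\TV}(R)$ is closed in $Z$, and the integral of a curve in $B_{\TV}(R)$ over an interval of length $\tau$ lies in $B_{\TV}(R\tau)$.

\subsection{The abstract theorem}

The hypotheses are those of \cite{CCC}:
\begin{enumerate}
\item[(H1)] The datum $u_0$ belongs to $\M$.
\item[(H2)] The field $F:\R^d\to\R^d$ is bounded and has Lipschitz constant $L_F<\infty$.
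\item[(H3)] The map $N:[0,\infty)\times\M\to\M$ is continuous.
\item[(H4)] On each bounded subset of $[0,\infty)\times\M$, the map $N$ is Lipschitz in its second variable, uniformly in the first.
\item[(H5)] For each $R>0$ there is $C_R>0$ such that $N$ maps $[0,\infty)\times B_{\TV}(R)$ into $B_{\TV}(C_R)$.
\end{enumerate}

\begin{dfn}
Put $D:=\partial_t+F\cdot\nabla$ and let $0<T\le\infty$. A continuous curve $u:[0,T)\to\M$ is a \emph{solution} of \eqref{eq:main} if, for all $\phi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak}
\pair{u_0}{\phi(0)}+\int_0^T\Big(\pair{u(t)}{D\phi(t)}+\pair{N(t,u(t))}{\phi(t)}\Big)\,dt=0.
\end{equation}
\end{dfn}

\begin{thm}[Ca\~nizo, Carrillo and Cuadrado]\label{thm:main}
Under {\rm(H1)--(H5)} there are $T\in(0,\infty]$ and a solution $u$ of \eqref{eq:main} on $[0,T)$ such that every solution with datum $u_0$ is a restriction of $u$. Moreover:
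\begin{enumerate}
\item[(i)] If $T<\infty$, then $\|u(t)\|_{\TV}\to\infty$ as $t\to T$.
\item[(ii)] Let $u_1,u_2$ be solutions on an interval $[0,T')$, with data $u_1^0,u_2^0$ and values in $B_{\BL}(R)$. If $L_N$ is a Lipschitz constant for $N$ in its second variable on $[0,T')\times B_{\BL}(R)$, then
\[
\|u_1(t)-u_2(t)\|\le e^{(L_F+L_N)t}\|u_1^0-u_2^0\|\qquad(0\le t<T').
\]
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{CCC} solutions are also required to be bounded. For a maximal solution this has to mean bounded on compact subintervals, as the example $F=0$, $N(t,u)=u$ shows, and that follows from continuity.
\end{rem}

Let $(X_t)_{t\in\R}$ be the flow of $F$, and define the push-forward group on $Z$ by $\pair{S_t\mu}{\psi}:=\pair{\mu}{\psi\circ X_t}$. It preserves each ball $B_{\TV}(R)$. Since $\Lip(X_t)\le e^{L_F|t|}$ and $|X_t(x)-X_s(x)|\le\|F\|_\infty|t-s|$, we have
\begin{equation}\label{eq:S}
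\|S_t\mu\|\le e^{L_F|t|}\|\mu\|,\qquad
\|S_t\mu-S_s\mu\|\le\|F\|_\infty|t-s|\,\|\mu\|_{\TV}.
\end{equation}
Hence $(t,\mu)\mapsto S_t\mu$ is continuous on $\R\times\M$, and
\[
G(t,v):=S_{-t}N(t,S_tv)
\]
satisfies (H3) and (H5), with the same constants $C_R$.

\begin{lem}\label{lem:ode}
A continuous curve $u:[0,T)\to\M$ solves \eqref{eq:main} if and only if $v(t):=S_{-t}u(t)$ satisfies
\begin{equation}\label{eq:ode}
v(t)=u_0+\int_0^tG(s,v(s))\,ds\qquad(0\le t<T).
\end{equation}
\end{lem}

\begin{proof}
The curves $v$ and $g(t):=G(t,v(t))$ are continuous. If we set $\Phi(t,x):=\phi(t,X_t(x))$, then $\partial_t\Phi(t,x)=(D\phi)(t,X_t(x))$, so \eqref{eq:weak} reads
\begin{equation}\label{eq:weak2}
\pair{u_0}{\Phi(0)}+\int_0^T\Big(\pair{v(t)}{\partial_t\Phi(t)}+\pair{g(t)}{\Phi(t)}\Big)\,dt=0.
\end{equation}
If \eqref{eq:ode} holds, we obtain \eqref{eq:weak2} by substituting for $v(t)$ and using $\int_s^T\partial_t\Phi\,dt=-\Phi(s)$. Fubini's theorem applies because $\pair{g(s)}{\partial_t\Phi(t)}$ is continuous and compactly supported in $\{0\le s\le t<T\}$.

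Conversely, let $u$ be a solution. It suffices to prove \eqref{eq:weak2} for $\Phi=\theta(t)\psi(x)$ with $\theta\in C_c^\infty((-\infty,T))$ and $\psi\in E$, since this says that $\pair{v(t)}{\psi}$ has derivative $\pair{g(t)}{\psi}$ and initial value $\pair{u_0}{\psi}$. The functions
\[
\phi(t,x):=\theta(t)\psi(X_{-t}(x)),\qquad \eta(t,x):=\theta'(t)\psi(X_{-t}(x))
\]
are Lipschitz and compactly supported in $\R^{1+d}$. Differentiating along characteristics gives $D\phi=\eta$ wherever $\phi$ is differentiable, hence almost everywhere by Rademacher's theorem. Let $\rho_\eps$ be a standard mollifier on $\R^{1+d}$, supported in the ball of radius $\eps$. For small $\eps$ the function $\phi_\eps:=\rho_\eps*\phi$ is admissible in \eqref{eq:weak}, and $D\phi_\eps=\rho_\eps*\eta+r_\eps$ with
\[
r_\eps(t,x):=\iint\rho_\eps(t-s,x-y)\,\big(F(x)-F(y)\big)\cdot\nabla\phi(s,y)\,dy\,ds.
\]
Here $|F(x)-F(y)|\le\eps L_F$. Using this, and the product rule in $x$,
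\[
\|r_\eps\|_\infty\le\eps L_F\|\nabla\phi\|_\infty,\qquad
\|\nabla r_\eps\|_\infty\le\big(1+\eps\|\nabla\rho_\eps\|_{L^1}\big)L_F\|\nabla\phi\|_\infty,
\]
where $\eps\|\nabla\rho_\eps\|_{L^1}$ does not depend on $\eps$. Thus $\phi_\eps\to\phi$ and $D\phi_\eps\to\eta$ uniformly, with bounded Lipschitz constants in $x$.

Now let $\eps\to0$ in \eqref{eq:weak} for $\phi_\eps$. The integrand converges for each $t$, because $u(t)$ and $N(t,u(t))$ are finite measures. It vanishes outside a fixed compact subinterval of $[0,T)$, and is bounded there by a fixed multiple of the continuous function $\|u(t)\|+\|N(t,u(t))\|$. Dominated convergence gives \eqref{eq:weak2} for $\Phi=\theta\psi$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
By Lemma~\ref{lem:ode} we may work with \eqref{eq:ode}. For $t\ge0$ put
\[
\|v\|_t:=e^{-L_Ft}\|S_tv\|.
\]
By \eqref{eq:S}, these norms are nonincreasing in $t$, and $e^{-2L_Ft}\|v\|\le\|v\|_t\le\|v\|$. If $N(s,\cdot)$ is $L_N$-Lipschitz on a set containing $S_sv$ and $S_sw$, then for $t\ge s$
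\begin{equation}\label{eq:key}
\|G(s,v)-G(s,w)\|_t\le\|G(s,v)-G(s,w)\|_s\le L_N\|v-w\|_s.
\end{equation}

\medskip
\noindent{\bf Step 1: Continuous dependence and uniqueness.}
In the setting of (ii), let $v_i(t):=S_{-t}u_i(t)$ and
\[
y(t):=\|v_1(t)-v_2(t)\|_t=e^{-L_Ft}\|u_1(t)-u_2(t)\|.
\]
By \eqref{eq:ode} and \eqref{eq:key}, $y(t)\le\|u_1^0-u_2^0\|+L_N\int_0^ty(s)\,ds$, and Gronwall's lemma gives (ii). Solutions are bounded on compact intervals, so (H4) and (ii) show that two solutions with the same datum agree wherever both are defined.

\medskip
\noindent{\bf Step 2: Existence.}
Let $t_0\ge0$, $a\in B_{\TV}(R)$ and $I:=[t_0,t_0+1/C_{R+1}]$. For $t\in I$ define
\[
v^0(t):=a,\qquad v^{k+1}(t):=a+\int_{t_0}^tG(s,v^k(s))\,ds.
\]
By (H5) and \eqref{eq:ball}, each $v^k$ is a continuous curve in $a+B_{\TV}(1)\subseteq B_{\TV}(R+1)$. With $L_N$ the constant of (H4) on $I\times B_{\BL}(R+1)$, induction and \eqref{eq:key} give
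\[
\|v^{k+1}(t)-v^k(t)\|_t\le\frac{L_N^k(t-t_0)^k}{k!}.
\]
Hence $v^k$ converges uniformly in $Z$ to a continuous curve $v$ in the closed set $B_{\TV}(R+1)$. By \eqref{eq:key} again, $v(t)=a+\int_{t_0}^tG(s,v(s))\,ds$ on $I$.

\medskip
\noindent{\bf Step 3: The maximal time.}
Let $T$ be the supremum of those $T'$ for which \eqref{eq:main} has a solution on $[0,T')$. Step~2 with $t_0=0$ gives $T>0$, and by Step~1 all solutions are restrictions of one solution $u$ on $[0,T)$. If $t_0<T$ and $\|u(t_0)\|_{\TV}\le R$, Step~2 with $a=S_{-t_0}u(t_0)$ prolongs $u|_{[0,t_0]}$ and shows that $T\ge t_0+1/C_{R+1}$. Therefore, if $T<\infty$, then $\|u(t)\|_{\TV}>R$ for all $t>T-1/C_{R+1}$. Since $R$ is arbitrary, this is (i).
\end{proof}

\begin{rem}
Continuity gives no control of the total variation. On $\R$, the curve $t^{-1}(\delta_{t^2}-\delta_0)$, extended by $0$ at $t=0$, is continuous and has total variation $2/t$. The uniqueness theorems for the continuity equation in \cite[Proposition~8.1.7]{AGS} and \cite{BDR} assume that the total variation is integrable in time, at least locally, so they cannot be quoted in Lemma~\ref{lem:ode}. The bound on $\nabla r_\eps$ takes the place of that assumption.
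\end{rem}

\section{Application to a selection-mutation model}\label{sec:model}

Step~2 can be repeated, and each repetition raises the bound on the total variation by one. Hence, whatever the Lipschitz constants of $F$ and $N$,
\begin{equation}\label{eq:life}
T\ge\sum_{k=1}^\infty\frac1{C_{R+k}},\qquad R:=\|u_0\|_{\TV}.
\end{equation}
As an illustration, consider
\begin{equation}\label{eq:model}
\partial_tu+\nabla\cdot(F(x)u)=\int_{\R^d}\beta(y)\,u(t,dy)-m(x,P(u))\,u.
\end{equation}
Here $P(u):=u(\R^d)$ is the total population, $m$ is the death rate, and the measure $\beta(y)$ describes the offspring of a parent in state $y$. The model of \cite[Section~3.1]{CCC}, posed on $\R^d$, has this form with $F=0$.

\begin{thm}
Assume {\rm(H1)} and {\rm(H2)}. Let $\beta:\R^d\to\M$ be Lipschitz and bounded in total variation. Let $m:\R^d\times\R\to\R$ be bounded, with $p\mapsto m(\cdot,p)$ locally Lipschitz from $\R$ into $W^{1,\infty}(\R^d)$. Then Theorem~{\rm\ref{thm:main}} applies to \eqref{eq:model}, and $T=\infty$.
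\end{thm}

\begin{proof}
The right-hand side is given by $\pair{N(u)}{\psi}=\pair{u}{A_{P(u)}\psi}$, where
\[
A_p\psi(y):=\pair{\beta(y)}{\psi}-m(y,p)\psi(y).
\]
The operators $A_p$ are bounded on $W^{1,\infty}(\R^d)$ and locally Lipschitz in $p$ for the operator norm. Since $|P(u)-P(w)|\le\|u-w\|$, this gives (H3) and (H4). Also $\|A_p\psi\|_\infty\le c\|\psi\|_\infty$ for some $c>0$ independent of $p$. So (H5) holds with $C_R=cR$, and the series in \eqref{eq:life} diverges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~S. Ackleh and N.~Saintier, \emph{Well-posedness of a system of transport and diffusion equations in space of measures}, J. Math. Anal. Appl. \textbf{492} (2020), 124397.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BL}
C.~Bertucci and P.-L. Lions, \emph{A two spaces extension of Cauchy-Lipschitz theorem}, arXiv:2402.19092.

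\bibitem{BDR}
P.~Bonicatto, G.~Del~Nin and F.~Rindler, \emph{Existence and uniqueness for the transport of currents by Lipschitz vector fields}, J. Funct. Anal. \textbf{286} (2024), 110315.

\bibitem{CCC}
J.~A. Ca\~nizo, J.~A. Carrillo and S.~Cuadrado, \emph{Measure solutions for some models in population dynamics}, Acta Appl. Math. \textbf{123} (2013), 141--156; arXiv:1112.0522.

\bibitem{CCGU}
J.~A. Carrillo, R.~M. Colombo, P.~Gwiazda and A.~Ulikowska, \emph{Structured populations, cell growth and measure valued balance laws}, J. Differential Equations \textbf{252} (2012), 3245--3277.

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DGMS}
C.~D\"ull, P.~Gwiazda, A.~Marciniak-Czochra and J.~Skrzeczkowski, \emph{Spaces of Measures and their Applications to Structured Population Models}, Cambridge University Press, 2021.

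\bibitem{Fr}
K.~O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{GLM}
P.~Gwiazda, T.~Lorenz and A.~Marciniak-Czochra, \emph{A nonlinear structured population model: Lipschitz continuity of measure-valued solutions with respect to model ingredients}, J. Differential Equations \textbf{248} (2010), 2703--2735.

\bibitem{HLM}
S.~C. Hille, R.~Lyons and A.~Muntean, \emph{Invariance properties of the solution operator for measure-valued semilinear transport equations}, arXiv:2501.18026.

\bibitem{Kato}
T.~Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect.~I \textbf{17} (1970), 241--258.

\end{thebibliography}

\end{document}
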